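\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr}\,}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf The general solution of the integrable submodel of the
Faddeev model in 3+1 dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm

\begin{abstract}
The complex eikonal equation singles out a submodel of the Faddeev model
with infinitely many conservation laws. Certain static solutions of the
eikonal equation are known not to solve the field equations. We determine
all smooth fields which solve both, with arbitrary time dependence and on an
arbitrary domain of Minkowski space. We also allow for the second quartic
term of the extended model (except at one critical coupling) and for any
potential of degree at most two in the unit vector field. The only solutions
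are light-like waves of rank at most one and, if the potential is constant,
the singular hedgehog in uniform motion. Consequently, the submodel contains
no smooth nonconstant solution of finite energy, whether moving, isospinning
or radiating. The proof uses the fact that the field equation becomes a linear
ordinary differential equation along the complex rays of the eikonal equation.
\end{abstract}
\end{titlepage}

The Faddeev model \cite{FN} describes a unit vector field $\vec n$ on
3+1 dimensional Minkowski space. Its Hopf solitons have been studied by
variational methods \cite{LY} and numerically \cite{GH,BS}, including
massive and isospinning ones \cite{Fo,HJSS,BH}, but none has been found in
closed form. Aratyn, Ferreira and Zimerman \cite{AFZ} observed that the
model acquires infinitely many conserved currents when the complex eikonal
equation is imposed as a constraint, and they raised the question of which
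solitons this integrable submodel contains.

The eikonal equation by itself has many knotted solutions \cite{Ad,We}.
Adam, S\'anchez-Guill\'en and Wereszczy\'nski \cite{ASW} showed that the
first order reduction proposed in \cite{HS} would make every static eikonal
field a solution of the Faddeev model, and refuted it by means of these
toroidal knots, which do not solve the field equations. A geometric criterion
for an eikonal (that is, horizontally conformal) map to be a solution was
given by Slobodeanu \cite{Sl}. On the other side, there are exact
time-dependent vortices in the eikonal sector for one special value of the
couplings of the extended model \cite{Fe}, and for specially chosen
potentials \cite{FJST}. These works decide the question for particular
families of fields. Here we solve the submodel completely, without any
ansatz and without assuming time independence. We first fix the model and
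state the result, then derive some identities valid for all eikonal fields,
and then use them to exclude every solution which is not on our list.

We use the signature $(-,+,+,+)$, and the dot denotes the Minkowski product,
extended bilinearly to complex vectors. Let
\be
u=\frac{n_1+in_2}{1+n_3},\qquad p^\mu=\partial^\mu u,\qquad
N=p\cdot\bar p,\qquad X=\frac{N}{(1+|u|^2)^2}.
\ee
We consider the Lagrangian
\be \label{lag}
{\cal L}=-X-\frac{\kappa}{2}X^2
+\frac{\tilde\kappa}{2}\frac{|p\cdot p|^2}{(1+|u|^2)^4}-V(\vec n),
\qquad \kappa\neq0,
\ee
where $\kappa,\tilde\kappa$ are real and $V$ is a real polynomial in
$\vec n$ of degree at most two. The Faddeev model, in the units of
\cite{ASW}, is $\kappa=\tilde\kappa=1$, $V=0$. Independent values of
$\kappa$ and $\tilde\kappa$ give the extended model of \cite{Fe,FJST}. The
usual mass terms, proportional to $1-n_3$ or $1-n_3^2$, are included. The
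submodel is defined by
\be \label{eik}
p\cdot p=0 .
\ee
The $\tilde\kappa$ term then has vanishing first variation, and the field
equation reduces to
\be \label{eom}
\partial_\mu\left[(1+\kappa X)\,p^\mu\right]
=(1+|u|^2)^2\,\frac{\partial V}{\partial\bar u}.
\ee
The system (\ref{eik}), (\ref{eom}) is covariant under simultaneous
rotations of $\vec n$ and $V$, so we may always assume locally that $u$ is
finite. Our result is the following.

\begin{quote}
{\em Let $\Omega$ be a connected open subset of Minkowski space. A
$C^\infty$ map $\vec n:\Omega\to S^2$ solves (\ref{eik}) and (\ref{eom}) if
and only if one of the following holds.

{\rm (a)} $V$ is constant on $S^2$ and, in some inertial frame with a
suitable origin,
\be \label{hedge}
\vec n={\cal O}\,\frac{\bf x}{|{\bf x}|},\qquad {\cal O}\in O(3).
\ee

{\rm (b)} All values of $\vec n$ are critical points of $V$ on $S^2$, and
near each point where $\partial\vec n\ne0$,
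\be \label{wave}
\vec n=\vec F(\varphi),\qquad k(\varphi)\cdot x=h(\varphi).
\ee
Here $\vec F$ is a curve on $S^2$, $k(\varphi)$ is a real null vector, and
the second equation, with $h'-k'\cdot x\neq0$, defines the real function
$\varphi$.}
\end{quote}

The fields (\ref{wave}) are the classical functionally invariant waves of
Smirnov and Sobolev \cite{SS}; for waves in the Faddeev model see also
\cite{MPZ}. That (a) and (b) are solutions is easily checked. The point is
that there are no others.

Let us prepare the proof. Write $D=p\cdot\partial$ and
$\bar D=\bar p\cdot\partial$, so that $Du=0$ and $D\bar u=N$. It is useful
to replace $\bar u$ by
\be
G=\frac{\bar u}{1+|u|^2}.
\ee
From $\partial G+G^2p=\bar p/(1+|u|^2)^2$ and Eq. (\ref{eik}) we get
\be \label{Geq}
DG=X,\qquad \partial G\cdot\partial G+2G^2DG=0 .
\ee
The components of $\vec n$ are affine in $G$,
\be
\vec n=(u,-iu,1)+G\,\vec e(u),\qquad \vec e(u)=(1-u^2,\,i(1+u^2),\,-2u).
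\ee
Hence $V=\frac12\alpha G^2+\beta G+\gamma$ with polynomials
$\alpha,\beta,\gamma$ in $u$, and Eq. (\ref{eom}) becomes
\be \label{eom2}
\kappa DX+(1+\kappa X)\,\Box u=\alpha G+\beta .
\ee
The multiples of the vectors $\vec e(u)$ are dense in the null cone of
$\mathbb C^3$. So if $\alpha\equiv0$, the quadratic part of $V$ is a
multiple of $\vec n^2$, and $V$ is affine on $S^2$. In that case we rotate
the target so that
\be \label{aff}
V={\rm const}+\tfrac12\kappa\mu\,(1-n_3),\qquad \beta=\kappa\mu u,
\qquad \mu\in\mathbb R .
\ee

By Eq. (\ref{eik}), ${\rm Re}\,p$ and ${\rm Im}\,p$ are orthogonal and have
equal norms. They cannot both be timelike, so $X\ge0$. Most of the work
concerns the open set $\Omega_+$ where $X>0$. There $u$ is a submersion,
and the vectors orthogonal to $p$ and $\bar p$ form a Lorentzian plane
tangent to the level surfaces of $u$. We call these vectors, and their
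complex combinations, vertical. The derivative of a vertical field followed
by orthogonal projection to the vertical plane is a metric connection,
denoted by $\nabla$.

The identities we need on $\Omega_+$ are a version of the optical equations
of Sachs \cite{Sa}; see \cite{BW} for their relation to horizontally
conformal maps. Let $H^\mu{}_\nu=\partial^\mu\partial_\nu u$.
Differentiating Eq. (\ref{eik}) once and twice gives
\be \label{ric}
Hp=0,\qquad DH=-H^2 .
\ee
As $H$ is symmetric, there are a symmetric endomorphism $A$ of the vertical
plane and a vertical vector $\rho=\theta+i\omega$ ($\theta,\omega$ real)
such that, for vertical $Y$,
\be \label{split}
HY=AY-(\rho\cdot Y)\,p,\qquad H\bar p=-N\rho+\frac{\bar DN}{N}\,p .
\ee
Here we used $\partial N=H\bar p+\bar Hp$. This formula, and the derivatives
of $Y\cdot p=Y\cdot\bar p=0$, also yield
\be \label{vert}
Y\cdot\partial X=-2X\,\theta\cdot Y,\qquad
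DY=\nabla_pY+(\bar\rho\cdot Y)\,p .
\ee
The vertical part of $D(HY)=-H^2Y+H\,DY$ is
\be \label{Aeq}
\nabla_pA=-A^2 .
\ee
Next, inserting Eq. (\ref{split}) and its conjugate into
$D(H\bar p)=-H^2\bar p+H\bar Hp$, we find
\[
D(H\bar p/N)=A(\rho-\bar\rho)+(\rho\cdot\bar\rho-\rho\cdot\rho)\,p .
\]
The vertical part and the coefficient of $p$ in this equation are
\be \label{rhoeq}
\nabla_p\rho=-2iA\omega,\qquad
D\left(\frac{\bar DN}{N^2}\right)
=\theta\cdot\theta+3\,\omega\cdot\omega-2i\,\theta\cdot\omega .
\ee
Suppose, in particular, that $DX=\mu u$ for a real constant $\mu$. Then
$\bar DN/N^2=2G+\mu G(1-uG)/X^2$. Using $DG=X$ and $n_3=1-2uG$, we see that
the second of Eqs. (\ref{rhoeq}) splits into
\be \label{gauss}
\theta\cdot\omega=0,\qquad
\theta\cdot\theta+3\,\omega\cdot\omega=\Phi
\equiv 2X+\frac{\mu n_3}{X}-\frac{\mu^2(1-n_3^2)}{2X^3}.
\ee

We need one more identity. For a real vertical field $Z$,
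\be \label{sachs}
AZ=0,\quad A\nabla_{\bar p}Z=0\qquad\Longrightarrow\qquad
\nabla_Z\rho=-(\rho\cdot Z)\,\rho .
\ee
Indeed, the symmetry of the third derivatives of $u$ gives
\[
(Z\cdot\partial)(H\bar p)=\bar D(HZ)-H\bar DZ+H\bar HZ .
\]
The vertical part of the l.h.s. is
$2N(\theta\cdot Z)\rho-N\nabla_Z\rho$. The three terms on the r.h.s.
contribute $N(\rho\cdot Z)\rho$, $N(\rho\cdot Z)\rho$ and
$N(\bar\rho\cdot Z)\rho$, respectively, which proves Eq. (\ref{sachs}).

A first consequence is that {\em $X$ is not constant on any open subset of
$\Omega_+$}. Otherwise $\theta=0$ and $\rho=i\omega$. Eq. (\ref{gauss}) with
$\mu=0$ then says that $\omega\cdot\omega=2X/3$ is a positive constant, and
Eq. (\ref{rhoeq}) says that $\nabla_p\omega=-2A\omega$. Applying $D$ twice to
$\omega\cdot\omega$ and using Eq. (\ref{Aeq}), we get
$\omega\cdot A\omega=0$ and $A\omega\cdot A\omega=0$. The complex vertical
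line orthogonal to $\omega$ is not null, so $A\omega=0$. Thus
$\nabla_p\omega=0$ and, by conjugation, $\nabla_{\bar p}\omega=0$. Now
Eq. (\ref{sachs}) with $Z=\omega$ reads
$i\nabla_\omega\omega=(\omega\cdot\omega)\,\omega$. This is impossible,
because the l.h.s. is imaginary and the r.h.s. is real and nonzero.

We now come to the main idea, which is to follow the field along the complex
rays $x+rp(x)$. Integration along such rays is a classical tool for systems
consisting of an eikonal and a wave equation \cite{Fr,Co}. In our case it
turns the field equation into a linear equation for $G$. As we do not assume
analyticity, we define the restriction of a smooth function $f$ to the ray
as the formal power series
\be
\hat f(x,r)=\sum_{j\ge0}\frac{r^j}{j!}\,D^jf(x).
\ee
The map $f\mapsto\hat f$ respects sums and products, and
$\widehat{Df}=D\hat f=\hat f'$, where the prime means $d/dr$.
Eq. (\ref{ric}) gives $\hat H=H(1+rH)^{-1}$. It also gives, by induction on
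$j$, that $\partial D^jf=D^j\partial f+jHD^{j-1}\partial f$. Therefore
\be \label{ray}
\widehat{\Box u}=\frac{J'}{J},\qquad J\equiv\det(1+rH),\qquad
\widehat{\partial f}=(1+rH)^{-1}\partial\hat f ,
\ee
where $\partial$ is always taken at fixed $r$. Only Eq. (\ref{ric}) was
used, so these formulas remain valid if $u$ is replaced by any function
whose gradient has constant norm. For $u$ itself, Eq. (\ref{split}) shows
that $J=\det(1+rA)$, a polynomial in $r$ of degree $d\le2$.

Put $g=\hat G$. Eqs. (\ref{eom2}) and (\ref{Geq}) become
\be \label{ode}
\left[J(1+\kappa g')\right]'=J(\alpha g+\beta),\qquad g(0)=G,\quad g'(0)=X,
\ee
\be \label{key}
\partial g\cdot M\partial g+2g^2g'=0,\qquad M\equiv(1+rH)^{-2}.
\ee
Eq. (\ref{ode}) is linear, and $r=0$ is an ordinary point because
$\kappa\neq0$. So the series $g$ converges, and it can be continued
analytically along every path which avoids the zeros of $J$, with smooth
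dependence on $x$. Eq. (\ref{key}) holds on every branch.

We shall use two properties of $M$. Both follow from
$M=[\,r(1+rH)^{-1}]'$ and Cramer's rule: $M$ has no residues, and
$M=O(r^{3-d})$ at infinity. Further, $Mp=p$ and $p\cdot\partial g=g'$. So
for any decomposition $\partial g=fp+W$, Eq. (\ref{key}) may be written as
\be \label{key2}
2(f+g^2)\,g'+W\cdot MW=0 .
\ee

Our next aim is to show that {\em $\alpha\equiv0$ and $J=1$ whenever
$\Omega_+$ is not empty}. It suffices to work on small open subsets of
$\Omega_+$ on which $u\ne0,\infty$, on which $d$ and the number of distinct
zeros of $J$ are constant, and on which $\alpha(u)\ne0$ unless
$\alpha\equiv0$. The union of these sets is dense in $\Omega_+$, and on each
of them the zeros of $J$ are smooth functions of $x$. If $r_1$ is a zero, we
write $s=r-r_1$.

First, $g$ cannot be singular at a simple zero. At such a zero,
Eq. (\ref{ode}) has a regular singular point with the double exponent $0$,
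and it has a holomorphic particular solution. Every branch is therefore of
the form
\be
g=g_0+P\log s,\qquad \kappa(JP')'=\alpha JP,
\ee
with $g_0$ and $P$ holomorphic at $s=0$ and smooth in $x$. The l.h.s. of
Eq. (\ref{key}) is then a polynomial in $\log s$ with meromorphic
coefficients, all of which must vanish. The coefficient of $\log^3s$ is
$2P^2P'$. Hence $P'=0$, and then $\alpha P=0$. If $\alpha=0$, the
coefficient of $\log^2s$ gives
\be
\partial P\cdot M\partial P+2P^2\left(g_0'+\frac Ps\right)=0 .
\ee
Since $\partial P$ does not depend on $r$ and $M$ has no residue, the
residue of this equation is $2P^3=0$. So $P=0$ in all cases. By the
monodromy theorem, $g$ is an entire function of $r$ unless $J$ has a double
zero.

Second, suppose that $\alpha\neq0$ and that $J$ has no double zero, so that
$g$ is entire. Let $\lambda^2=\alpha/\kappa$. For large $r$,
Eq. (\ref{ode}) and its gradient have the form
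\begin{align*}
g''&=\lambda^2g+O(r^{-1})\,g'+O(1),\\
\partial g''&=\lambda^2\partial g+O(r^{-1})\,\partial g'+O(1+|g|+|g'|).
\end{align*}
Gronwall's inequality along radial lines shows that $g$, $g'$ and
$\partial g$ are $O(e^{(|\lambda|+\epsilon)|r|})$ for every $\epsilon>0$.
But Eq. (\ref{key}) says that
$(g^3)'=-\frac32\,\partial g\cdot M\partial g$, so $g$ has exponential type
at most $2|\lambda|/3$. Writing $g=\sum_j a_jr^j/j!$ and
$\sigma=3|\lambda|/4$, we conclude that
$m_j=\sup_{i\ge j}|a_i|\sigma^{-i}$ is finite. For large $j$, the
coefficient of $r^{j+d}$ in Eq. (\ref{ode}) gives
\be
\lambda^2a_j=a_{j+2}+O(j^{-1})\max_{1\le i\le4}|a_{j+i}| ,
\ee
and hence $m_j\le(\frac9{16}+O(j^{-1}))\,m_j$. Thus $m_j=0$ for large $j$,
and $g$ is a polynomial. It is not constant, because $g'(0)=X>0$. The r.h.s.
of Eq. (\ref{ode}) then has higher degree than the l.h.s., which is a
contradiction.

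Third, suppose that $\alpha\neq0$ and $J\propto s^2$. The general solution
of Eq. (\ref{ode}) is
\be
g=c+\frac{q+c_+e^{\lambda s}+c_-e^{-\lambda s}}{s},\qquad
c=-\frac\beta\alpha,\quad q=\frac2\alpha ,
\ee
with $c_\pm$ depending on $x$. The l.h.s. of Eq. (\ref{key}) is a Laurent
polynomial in $e^{\lambda s}$ with rational coefficients. The exponentials
$e^{\pm3\lambda s}$ occur only in the term $2g^2g'$, which forces $c_\pm=0$.
So $g=c+q/s$, where $c$ and $q$ are functions of $u$ alone. In
Eq. (\ref{key2}) we may now take $f=c_u+q_u/s$ and $W=O(r^{-2})$, and the
order $r^{-2}$ gives
\be
c_u+c^2=0 .
\ee
Hence $c=1/(u-u_1)$ for a constant $u_1$, or $c=0$. Evaluating $g$, $g'$ and
$J'/J$ at $r=0$, we also find
\be \label{special}
X=-\tfrac12\alpha(G-c)^2,\qquad
\Box u=\alpha(G-c)=(1+|u|^2)^2\frac{\partial V}{\partial\bar u}.
\ee
The real function $V+X=\gamma-\frac12\alpha c^2$ is holomorphic in $u$, so it
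is constant. For $c=1/(u-u_1)$, the same argument applies to
\[
\frac{X\,(1+|u|^2)^2}{|1+\bar u_1u|^4}
=-\frac{\alpha}{2(u-u_1)^2(1+\bar u_1u)^2},
\]
and for $c=0$ it applies to $X(1+|u|^2)^2/|u|^4=-\alpha/(2u^2)$. In either
case, $X$ is a positive constant times $(1+\vec n\cdot\vec n_0)^2$ for a
fixed unit vector $\vec n_0$.

Rotate $\vec n_0$ to $(0,0,1)$. The equality of the outer members in the
second of Eqs. (\ref{special}) is covariant under this rotation, thanks to
Eq. (\ref{eik}). In the new coordinate we have $N=C$, a positive constant,
and $V={\rm const}-C/(1+|u|^2)^2$. With $u=\xi+i\eta$ this means
\be
\partial\xi\cdot\partial\xi=\frac C2,\qquad
\partial\xi\cdot\partial\eta=0,\qquad
\Box\xi=\frac{2C\xi}{1+\xi^2+\eta^2}.
\ee
We apply Eq. (\ref{ray}) to the rays of the real function $\xi$. Along them
$\hat\xi=\xi+Cr/2$ and $\hat\eta=\eta$, so the corresponding determinant
$J_\xi$ obeys $J_\xi'/J_\xi\sim4/r$ at infinity. It must therefore have
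degree four. But the Hessian of $\xi$ annihilates $\partial\xi\neq0$, so the
degree is at most three. This contradiction completes the proof that
$\alpha\equiv0$.

Fourth, let $\alpha\equiv0$, and suppose that $d\ge1$. Eq. (\ref{ode}) says
that $J(1+\kappa g')$ is a primitive of $\beta J$. If the zeros of $J$ are
simple, then $g$ is entire, and this primitive vanishes at each zero. For
$\beta=0$ we would get $1+\kappa X=0$ on an open set, which we have already
excluded. For $\beta\neq0$ there cannot be two simple zeros, because the
integral of $J$ from one to the other is not zero. The remaining
possibilities are
\be
d=1,\quad\beta\neq0,\quad 1+\kappa g'=\frac{\beta s}{2};\qquad\qquad
J\propto s^2,\quad 1+\kappa g'=\frac{\beta s}{3}+\frac{b(x)}{s^2}.
\ee
If $\beta\ne0$, then in both cases $g=\beta r^2/(2\kappa(d+1))+O(r)$. The
leading coefficient depends only on $u$, so we may take $f=O(r^2)$ and
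$W=O(r)$ in Eq. (\ref{key2}). There $g^2g'$ has exact order $r^5$, whereas
$fg'=O(r^3)$ and $W\cdot MW=O(r^{5-d})$. This is impossible. If $\beta=0$
and $J\propto s^2$, then $g=-r/\kappa+O(1)$, and we may take $f=0$ and
$W=O(1)$. Now $g^2g'$ has exact order $r^2$, whereas $W\cdot MW=O(r)$, which
is again impossible. Therefore $J=1$.

At this point we know that $V$ has the form (\ref{aff}), that $A$ is
nilpotent, and that $\Box u=0$ on $\Omega_+$. The field equation has become
$DX=\mu u$, so Eq. (\ref{gauss}) applies. The function $\Phi$ cannot vanish
on an open set. This is clear for $\mu=0$. For $\mu\ne0$ we would have
\[
4X^4+2\mu n_3X^2-\mu^2(1-n_3^2)=0 .
\]
The derivation $\delta=-(2uX)^{-1}D$ obeys $\delta n_3=1$ and
$\delta(X^2)=-\mu$, and applying it twice to the last equation gives
$6\mu^2=0$. So we may restrict to the dense open set where $\Phi\neq0$.

A nonzero nilpotent symmetric $A$ has a null line as its kernel, and both
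null lines of a Lorentzian plane are real. Thus, locally on a dense open
set, there is a nonzero real null vertical field $l$ with $Al=0$. Every
$\nabla$-derivative of $l$ is orthogonal to $l$, and hence proportional to
$l$. So Eq. (\ref{sachs}) gives
\be \label{along}
\nabla_l\rho=-(\rho\cdot l)\,\rho,\qquad
l\cdot\partial(\rho\cdot\rho)=-2(\rho\cdot l)\,\rho\cdot\rho .
\ee
By Eq. (\ref{gauss}), $\rho\cdot\rho=\theta\cdot\theta-\omega\cdot\omega$ is
real, so $(\omega\cdot l)\,\rho\cdot\rho=0$. If $\rho\cdot\rho$ vanished,
$\theta$ and $\omega$ would be orthogonal vectors of equal norm in a
Lorentzian plane. Both norms would then be zero, contrary to $\Phi\ne0$.
Hence $\omega\cdot l=0$, that is, $\omega$ is a multiple of $l$. It follows
that $\theta\cdot\theta=\Phi\neq0$, and so $\theta\cdot l\ne0$. The
condition $\theta\cdot\omega=0$ now forces $\omega=0$.

Eqs. (\ref{along}) and (\ref{vert}) show that $\Phi$ and $X$ have the same
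nonzero logarithmic derivative $-2\theta\cdot l$ along $l$. Consequently
\[
\frac\Phi X=2+\frac{\mu n_3}{X^2}-\frac{\mu^2(1-n_3^2)}{2X^4}
\]
is constant on an integral curve of $l$, although $X$ varies along this
curve while $n_3$ does not. This requires $\mu n_3=\mu^2(1-n_3^2)=0$. So
$\mu=0$, and {\em the potential is constant}.

It remains to identify the field. We now have $DX=0$, $\rho=\theta$,
$\partial X=-2X\theta$ and $\theta\cdot\theta=2X$. The vertical part of
$D\,\partial X=\partial DX-H\partial X$ is $\nabla_p\theta=-A\theta$,
whereas Eq. (\ref{rhoeq}) gives $\nabla_p\theta=0$. Thus $A$ annihilates a
vector which is not null, and so $A=0$. By continuity, all these relations
hold throughout $\Omega_+$, and Eq. (\ref{sachs}) applies to every real
vertical $Z$.

Let $R=(2X)^{-1/2}$ and $\nu=R\theta$, and let $\tau$ be a unit timelike
vertical field orthogonal to the unit vector $\nu$. Then $\partial R=\nu$
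and $\nabla\nu=\nabla\tau=0$. Since $A=0$, the ordinary derivative of a
vertical field in a vertical direction is vertical. Together with
Eq. (\ref{vert}), this gives
\be
(Z\cdot\partial)\nu=(Z\cdot\partial)\tau=0,\qquad
D\nu=\frac pR,\qquad D\tau=0 .
\ee
So $\tau$ is a constant vector. In its rest frame, $\nu$ is a spatial
vector, and ${\bf x}-R\nu$ has zero derivative along $\tau$, $\nu$, $p$ and
$\bar p$. After a translation, $R=|{\bf x}|$ and $\nu={\bf x}/|{\bf x}|$.
The field $\vec n$ is constant along $\tau$ and $\nu$, so it is locally a
function of $\nu$. On the plane spanned by ${\rm Re}\,p$ and ${\rm Im}\,p$,
the differentials of both $\vec n$ and $\nu$ multiply lengths by $1/R$.
Hence this function is a local isometry of $S^2$, and $\vec n$ has the form
(\ref{hedge}) near each point of $\Omega_+$.

Two fields of the form (\ref{hedge}) which agree on an open set are
identical, so a single one describes $\vec n$ on each component of
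$\Omega_+$. There $X=1/(2|{\bf x}|^2)$, which cannot tend to zero at a
finite point. The component is thus closed as well as open in $\Omega$, and
we are in case (a). Conversely, the field (\ref{hedge}) obeys
$p\cdot p=\Box u=DX=0$, so it solves Eqs. (\ref{eik}) and (\ref{eom2}) when
$V$ is constant.

Finally, assume that $X\equiv0$. Then ${\rm Re}\,p$ and ${\rm Im}\,p$ are
null and orthogonal, and therefore parallel. Near a point where $p\neq0$ we
can write $u=U(\varphi)$, with $U'\neq0$ and a real function $\varphi$ whose
gradient is null and nonzero. Eq. (\ref{eom2}) becomes
$U'\Box\varphi=\alpha G+\beta$, so $\Box\varphi$ is a function of $\varphi$.
The trace of Eq. (\ref{ric}) for $\varphi$ then shows that its Hessian
$H_\varphi$ obeys $\tr H_\varphi^2=0$.

All nonzero eigenvalues of $H_\varphi$ belong to the symmetric operator
which it induces on the Euclidean plane
$(\partial\varphi)^\perp/\mathbb R\,\partial\varphi$. So this operator
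vanishes. It follows that $\Box\varphi=0$, and hence that $\vec n$ is a
critical point of $V$. It also follows that the level sets of $\varphi$ are
totally geodesic. They are pieces of null hyperplanes, which is
Eq. (\ref{wave}). In the interior of the set $p=0$, Eq. (\ref{eom2}) says
directly that $\vec n$ is a critical point of $V$, and by continuity this
holds everywhere. We are in case (b). Conversely, Eq. (\ref{wave}) gives
\be \label{gradphi}
\partial\varphi=\frac{k}{h'-k'\cdot x},
\ee
and $k\cdot k=k\cdot k'=0$ implies
$\partial\varphi\cdot\partial\varphi=\Box\varphi=0$. So every field of type
(b) is a solution. This completes the proof.

Let us see what the result means for solitons. Consider a smooth nonconstant
solution of the submodel on $I\times\mathbb R^3$, where $I$ is a time
interval, which may be arbitrarily short. The singular world line of a
hedgehog crosses this slab, so case (b) applies. Take a point where
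$\partial\vec n\neq0$, and let $\Pi$ be the null hyperplane through it on
which $\vec n$ is locally constant. By Eq. (\ref{gradphi}),
$1/|\partial_t\vec n|$ is an affine function along $\Pi$ for as long as
$\partial\vec n\neq0$. Hence $\partial\vec n$ cannot tend to zero at a
finite point of $\Pi$, and the level set fills the whole intersection of
$\Pi$ with the slab. Two different such hyperplanes cannot meet in the slab,
so their sections at any fixed time are parallel planes.

It follows that, at every time in $I$, $\vec n$ is a nonconstant function of
a single Cartesian coordinate. In particular,
$\int d^3{\bf x}\,|\partial_i\vec n|^2$ diverges, and $\vec n$ has no limit
at spatial infinity. {\em A smooth solution of the submodel on a slab is
therefore constant if, at one instant, it has finite gradient energy or
tends to a constant at infinity.} This excludes moving, rotating,
isospinning and radiating hopfions, with or without a mass term. On the
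whole of Minkowski space the hyperplanes themselves must be parallel, so the
only globally smooth solutions are plane waves $\vec F(k\cdot x)$. Also, a
time independent field of type (b) is constant. The counterexample of
\cite{ASW} thus reflects a general fact: a nonconstant static eikonal field
which is not a hedgehog at rest never solves the field equations.

The restrictions on the model cannot simply be dropped. For $\kappa=0$ and
$V=0$, every $u(x^1+ix^2,\,x^3-x^0)$ which is holomorphic in its first
argument is a solution \cite{Fe}. For the quartic potential
$V=\kappa(1+n_3)^4/(8a^4)$, the vortex $u=(x^1+ix^2)/a$ is a solution
\cite{FJST}. In 4+1 dimensions, the Hopf map $u=(x^1+ix^2)/(x^3+ix^4)$ is an
additional singular solution for $V=0$, as it obeys
$p\cdot p=\Box u=DX=0$.

To summarize, we have found the general smooth solution of the integrable
submodel of \cite{AFZ} in 3+1 dimensions, and of its extension by a second
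quartic term with $\kappa\neq0$ and a potential of degree at most two. It
consists of light-like waves and uniformly moving hedgehogs, and it contains
no Hopf soliton, whatever the time dependence.

We have not treated potentials of degree three or more. For these,
Eq. (\ref{key}) is unchanged, but Eq. (\ref{ode}) becomes nonlinear. A study
of its movable singularities may be a way to determine all polynomial
potentials which admit eikonal vortices.

\end{document}
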